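\documentclass[a4paper]{amsart}
\usepackage{amssymb, hyperref}
\usepackage{a4wide}

\newcommand{\CC}{\mathcal{C}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bT}{\mathbb{T}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\Gr}{Gr}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{construction}[lemma]{Construction}
\numberwithin{equation}{section}

\title{Acyclic seeds of sign-skew-symmetric cluster algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fomin and Zelevinsky conjectured that the acyclic seeds of a cluster algebra form a connected subgraph of the exchange graph. Caldero and Keller proved this for skew-symmetric exchange matrices. We prove it for all cluster algebras in the original sense, that is, for sign-skew-symmetric exchange matrices and arbitrary coefficients. More precisely, any two acyclic seeds are related by mutations at sinks and sources.

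In the same generality, we show that principal submatrices of a mutation-acyclic matrix are mutation-acyclic, and that the denominator conjecture holds with respect to every acyclic seed. The proofs take place in the cluster category of a tree, usually infinite, which unfolds the exchange matrix.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A cluster algebra is built from an integer matrix $B=(b_{ij})$ by iterated mutation. In the original definition \cite{FZ1}, one asks that all matrices which occur are \emph{sign-skew-symmetric}: either $b_{ij}=b_{ji}=0$ or $b_{ij}b_{ji}<0$. Most of the subsequent theory assumes that $B$ is skew-symmetrizable, and much less is known without a symmetrizer.

The main source of examples is given by the \emph{acyclic} matrices, those for which the oriented graph with an arrow $i\to j$ whenever $b_{ij}>0$ has no oriented cycles. Answering a question from \cite{BFZ}, Huang and Li \cite{HL} showed that an acyclic sign-skew-symmetric matrix remains sign-skew-symmetric under all mutations. Thus every generalized Cartan matrix, symmetrizable or not, gives a cluster algebra for each acyclic orientation of its diagram. Positivity for these algebras was proved in \cite{HL}. Their $c$-vectors, $g$-vectors and exchange graphs were studied in \cite{CHL,Liu}.

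\smallskip

An acyclic cluster algebra usually has many acyclic seeds, and it is natural to ask how they are related. In \cite[Conjecture 4.14(4)]{FZcdm}, Fomin and Zelevinsky predicted that they form a connected subgraph of the exchange graph. For skew-symmetric matrices, this was proved by Caldero and Keller \cite{CK} using cluster categories. Our first result settles the question without any symmetry assumption (Theorem \ref{theorem:Connected} in the text).

\begin{theorem}\label{theorem:IntroConnected}
In a cluster algebra with sign-skew-symmetric exchange matrices and coefficients in any semifield, any two acyclic seeds are related by mutations at sinks and sources. In particular, the acyclic seeds form a connected (possibly empty) subgraph of the exchange graph.
\end{theorem}

It follows that the generalized Cartan matrix of an acyclic seed is an invariant of the mutation class, and that mutation equivalence of two acyclic matrices can be decided by a finite search (Corollary \ref{corollary:Cartan}).

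A matrix is \emph{mutation-acyclic} if it is obtained from an acyclic sign-skew-symmetric matrix by mutations. Buan, Marsh and Reiten \cite{BMR} showed that, for quivers, this property passes to full subquivers. We extend this as follows (see Theorem \ref{theorem:Submatrix}).

\begin{theorem}\label{theorem:IntroSubmatrix}
Every principal submatrix of a mutation-acyclic sign-skew-symmetric matrix is mutation-acyclic.
\end{theorem}

Our last result concerns the denominator conjecture \cite[Conjecture 7.6]{FZ4}. For an acyclic initial seed, it is known in the skew-symmetric case \cite{CK} and in the skew-symmetrizable case \cite{RS}. We prove the remaining case (Theorem \ref{theorem:Denominators} in the text).

\begin{theorem}\label{theorem:IntroDenominators}
With respect to an acyclic seed of a sign-skew-symmetric cluster algebra, different cluster monomials have different denominator vectors, and the denominator vectors of each cluster form a basis of $\bZ^n$.
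\end{theorem}

For a skew-symmetrizable matrix, one can replace path algebras by representations of valued quivers (see \cite{RS,Zhu}), and we make no claim of novelty in that case, although our proofs cover it. The new case of the three theorems is the one without a symmetrizer. Here the Cartan matrix is not that of any finite-dimensional hereditary algebra, so the earlier proofs do not apply.

\smallskip

We now describe the proofs.

\subsection{Unfoldings and their cluster categories}
Following \cite{HL}, we unfold $B$ to an oriented tree $Q$ whose vertices are colored by $1,\dots,n$. One mutation of $B$ corresponds to the simultaneous mutation of $Q$ at all vertices of one color. There are usually infinitely many of these, but the effect on a finite set of vertices can be reproduced by finitely many ordinary mutations (Lemma \ref{lemma:Local}). In \S\ref{section:Category}, we use this to attach to each seed a rigid family of objects in the cluster category of $Q$. Exchange triangles are available there because of the cluster structure established by \v{S}\v{t}ov\'{\i}\v{c}ek and van Roosmalen \cite{SvR}.

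\subsection{Acyclic seeds}
As in the finite case, mutation at a source is given by Auslander-Reiten triangles. The family attached to a seed is infinite, but it has only $n$ orbits under the symmetries of $Q$. This bounds the quasi-lengths of its members and, for an acyclic seed, excludes the regular components. A covering argument then shows that the family is a section of $\bZ Q$ whose height depends only on the color. This is done in \S\ref{section:Acyclic}.

\subsection{Submatrices and denominators}
In \S\ref{section:Bongartz}, we construct a Bongartz completion which respects the symmetries of $Q$. An oriented cycle in a folded matrix lifts to an infinite path, so it is not enough to know that the unfolded quiver is acyclic. We exclude such a path by showing that it would give nonzero morphisms between objects with arbitrarily distant supports. Denominator vectors are treated in \S\ref{section:Denominators}.

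\section{Preliminaries and basic results}

We write $[a]_+=\max(a,0)$. A vector is \emph{sign-coherent} if its entries are all nonnegative or all nonpositive. Representations are taken over the complex numbers.

\subsection{Seeds}
The mutation of a matrix $B$ at $k$ changes the signs of row $k$ and column $k$, and replaces every other entry by
\begin{equation}\label{equation:Mutation}
b_{ij}+[b_{ik}]_+[b_{kj}]_+-[-b_{ik}]_+[-b_{kj}]_+ .
\end{equation}
We call $k$ a \emph{source} if $b_{kj}\geq 0$ for all $j$, and a \emph{sink} if $b_{kj}\leq 0$ for all $j$.

Let $B$ be an $n\times n$ integer matrix all of whose iterated mutations are sign-skew-symmetric. Let $\bT$ be the $n$-regular tree with edges labeled by $1,\dots,n$ and with root $t_0$, and write $\mu_k t$ for the neighbor of $t$ in direction $k$. An initial seed with exchange matrix $B$ and coefficients in a semifield $\bP$ determines seeds
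\[ \big((x_{i;t})_i,\ (y_{i;t})_i,\ B_t=(b^t_{ij})\big), \qquad t\in\bT, \]
and the Laurent phenomenon holds \cite{FZ1}. Two seeds are \emph{equivalent} if they differ by a permutation of the indices. The equivalence classes are the vertices of the \emph{exchange graph}.

In the pattern with principal coefficients at $t_0$, we write $X_{i;t}$ for the cluster variables and $(c^t_{ij})$ for the lower half of the extended exchange matrix. Let $F_{i;t}$ be obtained from $X_{i;t}$ by setting the initial cluster variables equal to $1$. For arbitrary coefficients we have the separation formulas
\begin{equation}\label{equation:Separation}
x_{j;t}=\frac{X_{j;t}(x,y)}{F_{j;t}|_\bP(y)},\qquad
y_{j;t}=\prod_i y_i^{c^t_{ij}}\prod_i F_{i;t}|_\bP(y)^{b^t_{ij}},
\end{equation}
see \cite[Theorem 3.7 and Proposition 3.13]{FZ4}. (Skew-symmetrizability is a standing assumption in \cite{FZ4}, but these two proofs use only the mutation rules.) Consequently, two seeds which are equivalent with principal coefficients are equivalent with any coefficients.

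\subsection{Finite quivers}
We identify a quiver without loops or 2-cycles with the skew-symmetric matrix $(\beta_{vw})$, where $\beta_{vw}$ is the number of arrows $v\to w$ minus the number of arrows $w\to v$. The \emph{framed} quiver has an additional frozen vertex $\hat v$ and an arrow $\hat v\to v$ for each vertex $v$. We denote the initial cluster variables by $u_v$ and the frozen variables by $p_v$.

After a sequence of mutations, the \emph{$c$-vector} of a vertex $w$ is $(\beta_{\hat v w})_v$. Setting all $p_v$ equal to zero turns a cluster monomial into a Laurent monomial, whose exponent is the \emph{$g$-vector}. We will use the following results, see \cite[Theorem 1.7]{DWZ} and \cite[Theorem 1.2 and Proposition 1.4]{NZ}.

\begin{theorem}\label{theorem:FiniteQuivers}
Consider the seeds obtained from a finite framed quiver with mutable part $(\beta_{vw})$.
\begin{enumerate}
\item The $c$-vectors of a seed are linearly independent, and each of them is sign-coherent.
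\item For each vertex $z$, the $z$-entries of the $g$-vectors in a cluster are all nonnegative or all nonpositive. A cluster monomial is determined by its $g$-vector.
\item If the framing is placed at the quiver mutated at $z$ instead, then a $g$-vector $g$ is replaced by $g'$, where $g'_z=-g_z$ and
\[ g'_v=g_v+[\beta_{vz}]_+[g_z]_+-[-\beta_{vz}]_+[-g_z]_+ \qquad (v\neq z). \]
A $c$-vector $c$ is replaced by $c'$, where $c'_v=c_v$ for $v\neq z$, and $c'_z+c_z$ is a linear combination of the entries $c_v$ with $v$ adjacent to $z$.
\end{enumerate}
\end{theorem}

Representations of a quiver are contravariant: an arrow $v\to w$ gives a map $M_w\to M_v$. We write $P_v$ for the indecomposable projective at $v$. The first part of the next theorem is contained in \cite{BMRRT,CK} and, for the coefficients, in \cite{DWZ,FK}. The second part follows from \cite[Theorems 1.3 and 1.4]{Seven}, which build on \cite{ST}.

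\begin{theorem}\label{theorem:FiniteAcyclic}
Consider the seeds obtained from a finite acyclic framed quiver with mutable part $(\beta_{vw})$.
\begin{enumerate}
\item The cluster variables correspond bijectively to the indecomposable rigid objects of the cluster category. Clusters correspond to cluster-tilting objects, compatibly with mutation, and $\Ext^1$ between the two objects of an exchange pair is one-dimensional. The variable $u_z$ corresponds to $P_z[1]$. The variable of a representation $M$ with dimension vector $d$ is
\begin{equation}\label{equation:CC}
\sum_e \chi(\Gr_e M)\prod_z p_z^{e_z}\,u_z^{-d_z+\sum_w\left([-\beta_{zw}]_+(d_w-e_w)+[\beta_{zw}]_+e_w\right)},
\end{equation}
and its denominator vector is $d$.
\item In every seed, the vertices with nonnegative $c$-vector span an acyclic full subquiver.
\end{enumerate}
\end{theorem}

\section{Unfoldings}\label{section:Unfoldings}

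For the rest of the paper, $B=B_{t_0}$ is acyclic and sign-skew-symmetric, and the indices are ordered so that $b_{ij}>0$ implies $i<j$. The three main theorems can be checked on each connected component of the graph of $B$, and they are clear for $n=1$. We therefore assume that this graph is connected and that $n\geq 2$.

In this section, we recall the unfolding of $B$ and show how to transfer statements about finite quivers to it. The resulting sign-coherence and folding properties are essentially known (see \cite{CHL,HL,Liu}); we derive them in the form that we need.

\subsection{The tree of an acyclic matrix}

\begin{construction}[{\cite[Construction 2.6]{HL}}]\label{construction:Tree}
Let $Q$ be the tree with a coloring $\pi\colon Q_0\to\{1,\dots,n\}$ in which every vertex of color $j$ has exactly $|b_{ij}|$ neighbors of color $i$. It is obtained from a single vertex by repeatedly attaching the missing neighbors; this is possible since $b_{ij}\neq0$ implies $b_{ji}\neq 0$. We orient each edge from the smaller color to the larger one.

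Let $\Gamma$ be the group of color-preserving automorphisms of $Q$. Any vertex can be taken as the starting point of the construction, so the orbits of $\Gamma$ on $Q_0$ are exactly the colors.
\end{construction}

By a \emph{seed on $Q_0$} we mean a quiver with mutable vertices $v\in Q_0$ and frozen vertices $\hat v$, having finitely many arrows at each mutable vertex, together with a variable at each vertex. The variable at $\hat v$ is always $p_v$, and frozen vertices have no color.

If no two vertices of color $k$ are adjacent, we can mutate at all of them at once. Each variable of color $k$ is replaced according to its exchange relation. The entry $\beta_{vw}$ changes sign if $v$ or $w$ has color $k$, and otherwise becomes
\begin{equation}\label{equation:ColorMutation}
\beta_{vw}+\sum_{\pi(z)=k}\big([\beta_{vz}]_+[\beta_{zw}]_+-[-\beta_{vz}]_+[-\beta_{zw}]_+\big).
\end{equation}
We call this a \emph{color mutation}. It is an involution, it preserves local finiteness, and it commutes with $\Gamma$.

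\begin{theorem}[{\cite[Theorems 2.16 and 2.17]{HL}}]\label{theorem:HuangLi}
Starting from $Q$, color mutations can be iterated indefinitely, giving quivers $Q^t=(\beta^t_{vw})$ for $t\in\bT$. In each $Q^t$, no two vertices of the same color are adjacent, and all arrows between two given colors point in the same direction. All matrices $B_t$ are sign-skew-symmetric.
\end{theorem}

A color mutation creates no arrows between different connected components. Since it is an involution and $Q$ is connected, every $Q^t$ is connected.

For $r,s\in\bT$, we frame $Q^r$ and perform the color mutations along the path from $r$ to $s$. We write $u^r_{v;s}$ and $c^r_{v;s}$ for the resulting variable and $c$-vector at $v$, and we omit the superscript if $r=t_0$. These data are $\Gamma$-equivariant.

\subsection{Reduction to finite quivers}
We say that two seeds on $Q_0$ \emph{agree on} a set $V\subseteq Q_0$ if, at each vertex of $V$, they have the same variable and the same incident arrows (including those with a frozen end).

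\begin{lemma}\label{lemma:Local}
Let $r,s\in\bT$ and let $V\subseteq Q_0$ be finite. There are a finite set $V_0\subseteq Q_0$ and a finite sequence $\mu$ of ordinary mutations with the following property. Let $\Sigma$ be a seed with mutable part $Q^r$, and let $\Sigma_s$ be its image under the color mutations from $r$ to $s$. If a seed $\Sigma'$ agrees with $\Sigma$ on $V_0$, then $\mu(\Sigma')$ agrees with $\Sigma_s$ on $V$.

If $s=\mu_k r$, one can take for $\mu$ the mutations at any sufficiently large finite set of vertices of color $k$, in any order.
\end{lemma}

\begin{proof}
Working backwards along the path from $r$ to $s$, we reduce to the case $s=\mu_k r$. Let $Z$ be a finite set of vertices of color $k$ which contains all those that lie in $V$ or are adjacent to $V$ in $Q^r$. Let $V_0$ consist of $V$, $Z$ and the neighbors of $Z$ in $Q^r$.

In $\Sigma'$, the vertices of $Z$ are pairwise nonadjacent and have the same exchange relations as in $\Sigma$. Hence the mutations at $Z$ commute and give the required variables on $V$. Their effect on the quiver is given by the rule for a color mutation, with $Z$ in place of $\pi^{-1}(k)$. For $w\in V$, the two rules give the same entries $\beta_{vw}$, because $\beta_{zw}=0$ for all $z\in\pi^{-1}(k)\setminus Z$, and $\beta_{vz}=0$ whenever $\pi(v)=k$ and $z\in Z$.
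\end{proof}

A finite sequence of mutations involves only the vertices at which one mutates and their initial neighbors. Thus any finitely many of the variables $u^r_{v;s}$ lie in one cluster of a finite full subquiver of $Q^r$, and their $c$-vectors there are the $c^r_{v;s}$. In particular, $u^r_{v;s}$ is a Laurent polynomial and has a $g$-vector $g^r_{v;s}$.

\begin{proposition}\label{proposition:Signs}
Let $r,s\in\bT$, and let $r'=\mu_l r$.
\begin{enumerate}
\item\label{enumerate:cSigns} The vectors $c^r_{v;s}$, for $v\in Q_0$, are nonzero, sign-coherent and pairwise distinct.
\item\label{enumerate:gSigns} For each color $j$, the entries $(g^r_{v;s})_z$ with $v\in Q_0$ and $\pi(z)=j$ are all nonnegative or all nonpositive.
\item\label{enumerate:cChange} The vectors $c=c^r_{v;s}$ and $c'=c^{r'}_{v;s}$ have the same entries outside the color $l$. If $c$ is supported on the color $l$, then $c=\pm e_z$ for a vertex $z$, and $c'=-c$.
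\item\label{enumerate:gChange} The vectors $g=g^r_{v;s}$ and $g'=g^{r'}_{v;s}$ satisfy $g'_z=-g_z$ for $\pi(z)=l$, and
\[ g'_w=g_w+\sum_{\pi(z)=l}\big([\beta^r_{wz}]_+[g_z]_+-[-\beta^r_{wz}]_+[-g_z]_+\big) \qquad\text{for } \pi(w)\neq l. \]
\end{enumerate}
\end{proposition}

\begin{proof}
Part (\ref{enumerate:cSigns}) involves at most two vertices at a time, so it follows from Theorem \ref{theorem:FiniteQuivers}. For the same reason, (\ref{enumerate:gSigns}) holds for each fixed $z$. It then holds for the whole color, since $\Gamma$ is transitive on that color and permutes the $g$-vectors.

For the other two parts, apply Lemma \ref{lemma:Local} to $r'$, $s$ and $\{v\}$ to obtain $V_0$ and $\mu$. Then apply it to $r$, $r'$ and $V_0$ to obtain the mutations $\mu_Z$ at a finite set $Z$ of color $l$. We may assume that $Z$ contains all vertices of color $l$ in the supports of $c$ and $g$. Applying first $\mu_Z$ and then $\mu$ to the framing of $Q^r$ computes $c$ and $g$. Applying $\mu$ to the framing of $\mu_Z(Q^r)$ computes $c'$ and $g'$, since this framed quiver agrees with the framing of $Q^{r'}$ on $V_0$.

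We can therefore apply Theorem \ref{theorem:FiniteQuivers}(3) to the vertices of $Z$, one at a time and in any order. As they are pairwise nonadjacent, this gives (\ref{enumerate:gChange}) and the first claim of (\ref{enumerate:cChange}). If $c$ is supported on the color $l$, then the step at $z$ only changes the sign of the entry at $z$. The vector is sign-coherent after every step, so its support is a single vertex. Finally, a $c$-vector is primitive: by sign-coherence, each mutation multiplies the matrix of $c$-vectors of a finite quiver by an invertible integer matrix. Hence $c=\pm e_z$ and $c'=-c$.
\end{proof}

\subsection{Folding}
For a finitely supported vector $a\in\bZ^{Q_0}$, we define $\overline a\in\bZ^n$ by $\overline a_i=\sum_{\pi(v)=i}a_v$.

\begin{proposition}\label{proposition:Folding}
Let $r,s\in\bT$ and let $w$ be a vertex of color $j$. Then $b^s_{ij}=\sum_{\pi(v)=i}\beta^s_{vw}$. Moreover, in the pattern of $B$ with principal coefficients at $r$, the $j$th $c$-vector at $s$ is $\overline{c^r_{w;s}}$, and the $j$th cluster variable at $s$ is obtained from $u^r_{w;s}$ by the substitution $u_v\mapsto x_{\pi(v)}$, $p_v\mapsto y_{\pi(v)}$.
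\end{proposition}

\begin{proof}
The formula for $b^s_{ij}$ holds for $s=t_0$ by construction. Whenever it holds at $s$, Theorem \ref{theorem:HuangLi} gives
\begin{equation}\label{equation:PositiveParts}
\sum_{\pi(v)=i}[\pm\beta^s_{vw}]_+=[\pm b^s_{ij}]_+ .
\end{equation}
Summing \eqref{equation:ColorMutation} first over the vertices $v$ of color $i$ and then over $z$, we obtain \eqref{equation:Mutation}. Hence the formula holds at $\mu_k s$, and thus everywhere.

The other claims hold for $s=r$. By Proposition \ref{proposition:Signs}(\ref{enumerate:cSigns}), the analogue of \eqref{equation:PositiveParts} is valid for the frozen vertices, so the same induction proves the claim on $c$-vectors. The substitution then takes each exchange relation of color $k$ to the exchange relation in direction $k$, and the claim on variables follows by induction.
\end{proof}

\section{The cluster category of the unfolding}\label{section:Category}

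The quiver $Q$ is locally finite and its paths have length less than $n$. Hence its indecomposable projective and injective representations are finite-dimensional, that is, $Q$ is strongly locally finite. Let $\rep Q$ be the category of finite-dimensional representations and let
\[ \CC=D^b(\rep Q)/\tau^{-1}[1]. \]
In this section, we attach a family of objects of $\CC$ to each $t\in\bT$.

\subsection{Known properties}
The category $\CC$ is a Hom-finite Krull-Schmidt 2-Calabi-Yau triangulated category in which $\tau\cong[1]$ (see \cite{LP} or \cite[Theorem 1.4]{SvR}). Its indecomposable objects are the indecomposable representations and the objects $P_z[1]$. For representations $M$ and $N$, we have
\begin{equation}\label{equation:Ext}
\Ext^1_\CC(M,N)\cong\Ext^1_Q(M,N)\oplus\Ext^1_Q(N,M)^*,\qquad \Ext^1_\CC(P_z[1],M)\cong M_z .
\end{equation}
The objects $P_z[1]$ span a cluster-tilting subcategory whose quiver is $Q$.

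By \cite[Theorem 1.2]{SvR}, the cluster-tilting subcategories of $\CC$ form a cluster structure in the sense of \cite{BIRS}. Thus their quivers have no loops or 2-cycles, and mutation of subcategories induces mutation of quivers. If $U_v'$ replaces $U_v$ in a cluster-tilting subcategory with indecomposables $(U_w)_w$, there are nonsplit triangles
\begin{equation}\label{equation:Exchange}
U_v\to\bigoplus_{v\to w}U_w\to U_v'\to U_v[1],\qquad U_v'\to\bigoplus_{w\to v}U_w\to U_v\to U_v'[1],
\end{equation}
where the sums run over arrows.

We also need the Auslander-Reiten quiver of $\CC$; see \cite{BLP,LP} for infinite $Q$ and \cite{BMRRT} for finite $Q$. The objects $(m,z)=\tau^{-m}P_z[1]$ form a component $\bZ Q$ of the Auslander-Reiten quiver of $D^b(\rep Q)$, with arrows
\[ (m,z)\to(m,z')\to(m+1,z)\qquad\text{for each arrow $z\to z'$ of $Q$.} \]
The projection to $\CC$ preserves Auslander-Reiten triangles. It induces a map $\rho$ from $\bZ Q$ onto a component of $\CC$, called the \emph{connecting component}. This map is bijective unless $Q$ is a finite Dynkin quiver, in which case it is the quotient by the free action of $\tau^{-1}[1]$. All other components of $\CC$ are regular components of $\rep Q$, and they are tubes or of the form $\bZ A_\infty$. In such a component, an object of quasi-length $\ell$ has an immediate successor of quasi-length $\ell+1$.

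\subsection{The objects of a seed}
The group $\Gamma$ acts on $\rep Q$. We extend the action to all indecomposables of $\CC$ by $\gamma(P_z[1])=P_{\gamma z}[1]$.

\begin{proposition}\label{proposition:Objects}
There are indecomposable rigid objects $T_{v;t}\in\CC$, for $v\in Q_0$ and $t\in\bT$, with the following properties.
\begin{enumerate}
\item\label{enumerate:Variables} The variable $u_{v;t}$ is $u_z$ if $T_{v;t}=P_z[1]$, and is given by \eqref{equation:CC} if $T_{v;t}$ is a representation $M$. We have $T_{v;t}\cong T_{w;s}$ if and only if $u_{v;t}=u_{w;s}$.
\item\label{enumerate:Approximation} For each $t$ and each finite set $V$, finitely many mutations lead from $(P_z[1])_z$ to a cluster-tilting subcategory $(U_z)_z$ such that $U_v\cong T_{v;t}$ for $v\in V$, and whose seed agrees on $V$ with the seed at $t$. In particular, for fixed $t$ the objects $T_{v;t}$ are pairwise nonisomorphic and have no extensions between them.
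\item\label{enumerate:Equivariant} We have $T_{\gamma v;t}\cong\gamma T_{v;t}$ for all $\gamma\in\Gamma$.
\item\label{enumerate:Bounded} For each $t$ and each $X\in\CC$, we have $\Hom_\CC(X,T_{v;t})=0$ for all but finitely many $v$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $R$ be a finite full subquiver of $Q$. By \eqref{equation:Ext}, an indecomposable object that has no extensions with the $P_z[1]$ for $z\notin R$, and is not one of them, is a representation of $R$ or a $P_z[1]$ with $z\in R$. Extensions between such objects are the same in $\CC$ and in the cluster category of $R$. Hence a sequence of mutations at vertices of $R$ produces the same objects in both categories.

Given $t$ and $V$, take the sequence of mutations from Lemma \ref{lemma:Local}, apply it to $(P_z[1])_z$, and let $T_{v;t}$ be the resulting object at $v\in V$. By Theorem \ref{theorem:FiniteAcyclic}(1), applied to a sufficiently large $R$, this object and the variable $u_{v;t}$ determine each other. Thus $T_{v;t}$ does not depend on the choices, and (\ref{enumerate:Variables}) and (\ref{enumerate:Approximation}) hold. Part (\ref{enumerate:Equivariant}) follows because the variables and the formula \eqref{equation:CC} are equivariant.

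For (\ref{enumerate:Bounded}), define the support of $P_z[1]$ to be $\{z\}$, so that every object has finite support. By \eqref{equation:Ext}, there are no extensions between objects whose supports have distance at least two in $Q$. Since $\Gamma$ has finitely many orbits, (\ref{enumerate:Equivariant}) gives a constant $N$ such that the support of each $T_{v;t}$ lies within distance $N$ of $v$. As $Q$ is locally finite, the space $\Hom_\CC(X,T_{v;t})\cong\Ext^1_\CC(X[1],T_{v;t})$ vanishes for all but finitely many $v$.
\end{proof}

\section{Acyclic seeds}\label{section:Acyclic}

In this section, we prove Theorem \ref{theorem:IntroConnected}. We first describe the seeds obtained from $t_0$ by mutations at sinks and sources, and then show that there are no other acyclic seeds.

\subsection{Sources and height functions}

\begin{lemma}\label{lemma:Source}
Let $k$ be a source of $B_t$ and let $\pi(v)=k$. Then $T_{v;\mu_kt}\cong\tau^{-1}T_{v;t}$, and the Auslander-Reiten triangle starting at $T_{v;t}$ has middle term $\bigoplus_{v\to w}T_{w;t}$, where the sum runs over arrows of $Q^t$.
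\end{lemma}

\begin{proof}
By \eqref{equation:PositiveParts}, the vertex $v$ is a source of $Q^t$. Apply Proposition \ref{proposition:Objects}(\ref{enumerate:Approximation}) to the set consisting of $v$ and its neighbors. One further mutation at $v$ produces the variable $u_{v;\mu_kt}$, so $U_v'\cong T_{v;\mu_kt}$. The second triangle in \eqref{equation:Exchange} has zero middle term, and hence $U_v\cong U_v'[1]\cong\tau U_v'$. The space $\Ext^1_\CC(U_v',U_v)$ is one-dimensional by Theorem \ref{theorem:FiniteAcyclic}(1). The first triangle in \eqref{equation:Exchange} is nonsplit, so it is an Auslander-Reiten triangle.
\end{proof}

\begin{definition}
A \emph{height function} is a map $h\colon\{1,\dots,n\}\to\bZ$ such that $h(i)-h(j)\in\{0,1\}$ whenever $b_{ij}>0$. We write $Q(h)$ for the quiver obtained from $Q$ by reversing all arrows between colors of different height.
\end{definition}

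Thus $Q(h)$ is the full subquiver of $\bZ Q$ on the vertices $(h(\pi z),z)$, for $z\in Q_0$.

\begin{lemma}\label{lemma:Heights}
For each height function $h$, there is a vertex $t_h\in\bT$, reached from $t_0$ by mutations at sinks and sources, such that $Q^{t_h}=Q(h)$ and $T_{z;t_h}\cong\rho(h(\pi z),z)$ for all $z$.
\end{lemma}

\begin{proof}
We use induction on $\sum_i|h(i)|$. For $h=0$, we take $t_0$.

Suppose that the maximum of $h$ is positive, and let $k$ be the largest index at which it is attained. Then $h(j)=h(k)-1$ if $b_{kj}>0$, and $h(i)=h(k)$ if $b_{ik}>0$. Lowering $h(k)$ by one therefore gives a height function $h'$ such that the vertices of color $k$ are sources of $Q(h')$. By Lemma \ref{lemma:Source}, we can take $t_h=\mu_kt_{h'}$.

Otherwise the minimum of $h$ is negative. Let $k$ be the smallest index at which it is attained. Raising $h(k)$ by one gives a height function $h'$ such that the vertices of color $k$ are sinks of $Q(h')$. We put $t_h=\mu_kt_{h'}$ and apply Lemma \ref{lemma:Source} at $t_h$.
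\end{proof}

\subsection{The objects of an acyclic seed}
Fix $t\in\bT$ such that $B_t$ is acyclic. We abbreviate $T_{v;t}$ to $T_v$, and all arrows between vertices $v,w$ in this subsection are those of $Q^t$.

\begin{lemma}\label{lemma:Connecting}
The Auslander-Reiten triangle starting at $T_v$ has middle term
\begin{equation}\label{equation:Middle}
\bigoplus_{v\to w}T_w\ \oplus\ \bigoplus_{w\to v}\tau^{-1}T_w ,
\end{equation}
and summands belonging to different neighbors $w$ are not isomorphic. All objects $T_v$ lie in the connecting component.
\end{lemma}

\begin{proof}
Order the colors so that all arrows of $B_t$ point forwards, and mutate at each color once, in this order. Every step is a mutation at a source. When the color of $v$ is reached, the arrows $w\to v$ have been reversed, and by Lemma \ref{lemma:Source} the corresponding objects $T_w$ have been replaced by $\tau^{-1}T_w$. The other neighbors of $v$ have not been mutated. Lemma \ref{lemma:Source} now gives \eqref{equation:Middle}. The summands belong to a single seed, so different neighbors give nonisomorphic objects.

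Seeking a contradiction, suppose that some $T_v$ is regular. The group $\Gamma$ acts on $\rep Q$ by autoequivalences and so preserves quasi-length. By Proposition \ref{proposition:Objects}(\ref{enumerate:Equivariant}), the regular objects among the $T_v$ have at most $n$ different quasi-lengths. Choose one of maximal quasi-length $\ell$. Then \eqref{equation:Middle} has a regular summand of quasi-length $\ell+1$. Since $\tau$ preserves quasi-length, some $T_w$ is regular of quasi-length $\ell+1$, which is impossible.
\end{proof}

\begin{proposition}\label{proposition:Section}
There are a height function $h$ and a $\Gamma$-equivariant isomorphism of quivers $\varphi\colon Q^t\to Q(h)$ such that $T_v\cong T_{\varphi(v);t_h}$ for all $v$.
\end{proposition}

\begin{proof}
We first choose lifts $\tilde T_v\in\bZ Q$ of the objects $T_v$ such that each arrow $v\to w$ gives an arrow $\tilde T_v\to\tilde T_w$. If $\rho$ is bijective, the unique lifts have this property by Lemma \ref{lemma:Connecting}. In this case $Q^t$ has no multiple arrows, because $\bZ Q$ has none. If $Q$ is a finite Dynkin quiver, then the acyclic quiver $Q^t$ is an orientation of the same tree, by the theorem of Caldero and Keller for finite quivers \cite{CK}. We then lift one object and extend along the edges of $Q^t$ using \eqref{equation:Middle}.

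In both cases, the objects $\tilde T_w$ for $v\to w$ and $\tau^{-1}\tilde T_w$ for $w\to v$ are immediate successors of $\tilde T_v$. By Lemma \ref{lemma:Connecting}, they have distinct images under $\rho$, and their number is the number of all immediate successors. So this is a complete list without repetitions.

Write $\tilde T_v=(m_v,\varphi(v))$. The immediate successors of $(m,z)$ correspond bijectively to the neighbors of $z$ in $Q$. Hence $\varphi$ maps the neighbors of $v$ bijectively to the neighbors of $\varphi(v)$, that is, it is a covering of the underlying graphs. As $Q^t$ is connected and $Q$ is a tree, $\varphi$ is an isomorphism of graphs.

The group $\Gamma$ acts on $\bZ Q$ by $\gamma(m,z)=(m,\gamma z)$. This action is compatible with $\rho$ and commutes with $\tau^{-1}[1]$. We claim that $\gamma\tilde T_v=\tilde T_{\gamma v}$. If $\rho$ is bijective, this is Proposition \ref{proposition:Objects}(\ref{enumerate:Equivariant}). In the Dynkin case, both sides are arrow-preserving lifts of the family $(T_{\gamma v})_v$. Such a lift is determined by its value at one vertex, so $\gamma\tilde T_v=(\tau^{-1}[1])^a\,\tilde T_{\gamma v}$ for an integer $a$ independent of $v$. Since $\gamma$ has finite order and $\tau^{-1}[1]$ acts freely, we have $a=0$.

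It follows that $\varphi$ is equivariant and that $m_v=h(\pi\varphi(v))$ for a function $h$ on the colors. For each arrow $z\to z'$ of $Q$, the vertices $(h(\pi z),z)$ and $(h(\pi z'),z')$ are adjacent in $\bZ Q$. This says that $h$ is a height function. By the choice of the lifts, $\varphi\colon Q^t\to Q(h)$ preserves the orientation, and Lemma \ref{lemma:Heights} identifies the objects.
\end{proof}

\subsection{Connectedness}
We can now prove the first main result.

\begin{theorem}\label{theorem:Connected}
For any choice of coefficients, every acyclic seed is equivalent to the seed at $t_h$ for some height function $h$. In particular, it is obtained from the initial seed by mutations at sinks and sources.
\end{theorem}

\begin{proof}
By \eqref{equation:Separation}, we may work with principal coefficients at $t_0$. Let $B_t$ be acyclic, and take $h$ and $\varphi$ from Proposition \ref{proposition:Section}. Since $\varphi$ is equivariant and the orbits of $\Gamma$ are the colors, $\varphi$ induces a permutation of the colors. We relabel the seed at $t$ by this permutation. Propositions \ref{proposition:Objects}(\ref{enumerate:Variables}) and \ref{proposition:Folding} then show that the seeds at $t$ and $t_h$ have the same cluster $(X_1,\dots,X_n)$ and the same exchange matrix.

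It remains to compare the $c$-vectors, for which we use a standard argument (compare \cite{GSV}). Let $E$ and $E'$ be the exchange binomials of the two seeds in direction $k$. They do not involve $X_k$. By the Laurent phenomenon, the cluster variable $E'/X_k=(E'/E)\cdot(E/X_k)$ is a Laurent polynomial in $E/X_k$, the $X_i$ with $i\neq k$, and the $y_i$. Hence $E'/E$ is a Laurent polynomial in the $X_i$ and the $y_i$. By symmetry, so is $E/E'$, and thus $E'/E$ is a unit.

It follows that the ratios of the two terms of $E$ and of $E'$ are equal or inverse to each other. These ratios are
\[ \prod_i y_i^{c^t_{ik}}X_i^{b^t_{ik}}\qquad\text{and}\qquad\prod_i y_i^{c^{t_h}_{ik}}X_i^{b^{t_h}_{ik}} . \]
The $k$th columns of $B_t$ and $B_{t_h}$ are equal, and they are nonzero because the graph of $B$ is connected and $n\geq2$. So the ratios are equal, and $c^t_{ik}=c^{t_h}_{ik}$ for all $i$.
\end{proof}

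Recall that the \emph{Cartan counterpart} of $B$ has diagonal entries $2$ and off-diagonal entries $-|b_{ij}|$.

\begin{corollary}\label{corollary:Cartan}
Two acyclic sign-skew-symmetric matrices are mutation equivalent if and only if, up to a permutation of the indices, they are related by mutations at sinks and sources. In that case their Cartan counterparts agree up to a permutation. A mutation class contains only finitely many acyclic matrices, and they can be listed starting from any one of them.
\end{corollary}

\begin{proof}
This follows from Theorem \ref{theorem:Connected}, since a mutation at a sink or a source only changes signs.
\end{proof}

\begin{example}
The acyclic matrix
\[ B=\begin{pmatrix}0&1&1\\-1&0&1\\-2&-1&0\end{pmatrix} \]
is not skew-symmetrizable, as $|b_{12}b_{23}b_{31}|\neq|b_{21}b_{32}b_{13}|$. Its height functions are $(m,m,m)$, $(m+1,m,m)$ and $(m+1,m+1,m)$, for $m\in\bZ$. They give the orientations of the triangle defined by the orders $123$, $231$ and $312$. The matrix $-B$ corresponds to the order $321$, and no nontrivial permutation preserves the Cartan counterpart. Hence $B$ and $-B$ are not mutation equivalent.
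\end{example}

\section{Bongartz completions and principal submatrices}\label{section:Bongartz}

Fix $s_0\in\bT$ and a set of colors $J$. We call $s\in\bT$ a \emph{$J$-seed} if it is reached from $s_0$ by mutations in $J$. Our aim is to find a $J$-seed $s$ for which the principal submatrix $B_s[J]$ is acyclic.

The seed we use is a Bongartz completion. We describe it by the signs of $c$-vectors as in \cite{CGY}, and construct it by moving the initial seed as in \cite{CL}. A categorical counterpart of Theorem \ref{theorem:Submatrix} is \cite[Theorem 1.5]{SvR}, where a Bongartz completion provides a directed cluster-tilting subcategory in an Iyama-Yoshino reduction. Here we also need the completion to be reached by color mutations, and its quiver to have no infinite paths.

\begin{lemma}\label{lemma:Bongartz}
For every $r\in\bT$, there is a $J$-seed $s$ such that $c^r_{v;s}\geq0$ whenever $\pi(v)\in J$.
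\end{lemma}

\begin{proof}
For $r=s_0$, we take $s=s_0$. Assume that $s$ has the required property for $r$, and let $r'=\mu_lr$. By Proposition \ref{proposition:Signs}(\ref{enumerate:cSigns}) and (\ref{enumerate:cChange}), a $c$-vector with a positive entry outside the color $l$ remains nonnegative when $r$ is replaced by $r'$. So $s$ also works for $r'$, unless $c^r_{v;s}=e_z$ for some $z$ of color $l$ and some $v$ of a color $k\in J$.

In that case, equivariance shows that the vectors $c^r_{v;s}$ with $\pi(v)=k$ are exactly the vectors $e_z$ with $\pi(z)=l$. Let $w$ have a color in $J\setminus\{k\}$. As the $c$-vectors are pairwise distinct, $c^r_{w;s}$ is none of these $e_z$. Hence it has a positive entry outside the color $l$.

Put $s'=\mu_ks$, which is again a $J$-seed. By \eqref{equation:ColorMutation}, the vectors $c^r_{w;s'}$ and $c^r_{w;s}$ differ only in the color $l$. Therefore $c^{r'}_{w;s'}\geq0$. For $\pi(v)=k$, we have $c^r_{v;s'}=-e_z$ for some $z$ of color $l$, and so $c^{r'}_{v;s'}=e_z$. Thus $s'$ works for $r'$.
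\end{proof}

\begin{theorem}\label{theorem:Submatrix}
There is a $J$-seed $s$ such that $B_s[J]$ is acyclic. In particular, $B_{s_0}[J]$ is mutation-acyclic.
\end{theorem}

\begin{proof}
Take $s$ from Lemma \ref{lemma:Bongartz} with $r=t_0$, and suppose that $B_s[J]$ has an oriented cycle. If $b^s_{ij}>0$, then $b^s_{ji}<0$, so by Proposition \ref{proposition:Folding} every vertex of color $i$ has an arrow to a vertex of color $j$. Going around the cycle repeatedly, we obtain an infinite path $v_0\to v_1\to v_2\to\cdots$ in $Q^s$ whose vertices have colors in $J$.

Fix $N\geq1$, and let $\UU$ be the cluster-tilting subcategory given by Proposition \ref{proposition:Objects}(\ref{enumerate:Approximation}) for $s$ and $V=\{v_0,\dots,v_N\}$. Its seed comes from a finite full subquiver of $Q$, and the $c$-vectors at $V$ are nonnegative. By Theorem \ref{theorem:FiniteAcyclic}(2), the full subquiver of $Q^s$ on $V$ is acyclic. In particular, $v_0,\dots,v_N$ are distinct.

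Let $\WW\subseteq\UU$ be spanned by the indecomposables at the vertices outside $V$. Only finitely many indecomposables are omitted, so $\WW$ is functorially finite in $\CC$ by \cite[Lemma 4.1]{JP}. By \cite[Theorems 4.7 and 4.9]{IY}, the reduction of $\CC$ at $\WW$ is a 2-Calabi-Yau triangulated category in which $\bigoplus_{v\in V}T_{v;s}$ is a cluster-tilting object. Its endomorphism algebra there is the quotient of the one in $\CC$ by the morphisms factoring through $\WW$. The quiver of this algebra is thus the acyclic full subquiver on $V$.

The endomorphism algebra of a cluster-tilting object is hereditary if its quiver is acyclic \cite[\S 2.1]{KR}. Hence the path from $v_0$ to $v_N$ is nonzero in this algebra, and
\[ \Hom_\CC(T_{v_0;s},T_{v_N;s})\neq0 . \]
This holds for every $N$, contradicting Proposition \ref{proposition:Objects}(\ref{enumerate:Bounded}).

The last assertion follows since mutations in $J$ commute with passing to the submatrix.
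\end{proof}

\section{Denominator vectors}\label{section:Denominators}

The \emph{denominator vector} of a nonzero Laurent polynomial in $x_1,\dots,x_n$ is the vector $d$ for which $-d_j$ is the smallest exponent of $x_j$ that occurs. It is additive on products. We first compute these vectors from the objects $T_{v;s}$, and then compare them with $g$-vectors.

For an indecomposable object $T$, let $\delta(T)$ be its dimension vector if $T$ is a representation, and put $\delta(P_z[1])=-e_z$.

\begin{lemma}\label{lemma:Denominators}
For any coefficients, the denominator vector of $x_{\pi(v);s}$ is $\overline{\delta(T_{v;s})}$.
\end{lemma}

\begin{proof}
This is clear if $T_{v;s}=P_z[1]$. Otherwise, $T_{v;s}$ is a representation $M$, with dimension vector $d$, say. Fix a color $j$. In \eqref{equation:CC}, the exponent of $u_z$ is always at least $-d_z$.

The spaces $M_w$ with $\pi(w)<j$ form a subrepresentation, and it is the only one with its dimension vector. In the corresponding term of \eqref{equation:CC}, the exponent of $u_z$ equals $-d_z$ for all $z$ of color $j$ simultaneously. All coefficients of \eqref{equation:CC} are nonnegative, by positivity for skew-symmetric cluster algebras \cite{LS}. So no terms cancel in the substitutions of Proposition \ref{proposition:Folding} and \eqref{equation:Separation}, and the smallest exponent of $x_j$ is $-\overline d_j$.
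\end{proof}

Let $\mathbf{m}=\prod_j x_{j;s}^{m_j}$ be a cluster monomial, given together with the seed $s$. Choose a vertex $v_j$ of each color $j$, and for $r\in\bT$ put
\[ g^r(\mathbf{m})=\sum_j m_j\,\overline{g^r_{v_j;s}}\ \in\bZ^n . \]
By equivariance, this does not depend on the vertices $v_j$.

\begin{lemma}\label{lemma:dDeterminesg}
The denominator vector $d$ of $\mathbf{m}$ satisfies
\begin{equation}\label{equation:dg}
g^{t_0}(\mathbf{m})_i=-d_i+\sum_j[-b_{ij}]_+[d_j]_+ .
\end{equation}
Moreover, $d$ determines $g^r(\mathbf{m})$ for every $r\in\bT$.
\end{lemma}

\begin{proof}
Let $I_s$ be the set of colors of the vertices $z$ for which $P_z[1]$ is among the objects $T_{v;s}$. By equivariance, every $P_z[1]$ with $\pi(z)\in I_s$ is among these objects. By \eqref{equation:Ext}, all representations among them then vanish on the colors in $I_s$. Hence the entries $\delta(T_{v;s})_z$ are nonpositive if $\pi(z)\in I_s$ and nonnegative otherwise.

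Put $\delta=\delta(T_{v;s})$. We have
\[ (g^{t_0}_{v;s})_z=-\delta_z+\sum_w[-\beta^{t_0}_{zw}]_+[\delta_w]_+ . \]
For a representation, this is the term $e=0$ of \eqref{equation:CC}; for a shifted projective it is clear. We sum over the vertices $z$ of color $i$ and over the factors of $\mathbf{m}$. Using \eqref{equation:PositiveParts}, Lemma \ref{lemma:Denominators} and the signs found above, we obtain \eqref{equation:dg}.

Next, let $a=g^r(\mathbf{m})$ and $a'=g^{\mu_lr}(\mathbf{m})$. We sum Proposition \ref{proposition:Signs}(\ref{enumerate:gChange}) in the same way, now using the signs from Proposition \ref{proposition:Signs}(\ref{enumerate:gSigns}). This gives $a'_l=-a_l$ and
\[ a'_j=a_j+[b^r_{jl}]_+[a_l]_+-[-b^r_{jl}]_+[-a_l]_+\qquad(j\neq l). \]
So $a$ determines $a'$, and the second claim follows by induction.
\end{proof}

\begin{theorem}\label{theorem:Denominators}
Cluster monomials with the same denominator vector are equal. The denominator vectors of the variables in a cluster form a basis of $\bZ^n$.
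\end{theorem}

\begin{proof}
Let $\mathbf{m}$ and $\mathbf{m}'=\prod_j x_{j;s'}^{m'_j}$ be cluster monomials at $s$ and $s'$ with the same denominator vector. By Lemma \ref{lemma:dDeterminesg}, we have $g^s(\mathbf{m}')=g^s(\mathbf{m})$, and this is the exponent vector of $\mathbf{m}$. In particular it is nonnegative.

By Proposition \ref{proposition:Signs}(\ref{enumerate:gSigns}), the $g$-vector of $\prod_j(u^s_{v_j;s'})^{m'_j}$ is then nonnegative as well. This product is a cluster monomial of a finite full subquiver of $Q^s$. By Theorem \ref{theorem:FiniteQuivers}(2), it equals the monomial in the initial variables with the same $g$-vector. Proposition \ref{proposition:Folding} now gives $\mathbf{m}'=\mathbf{m}$ in the pattern with principal coefficients at $s$. The separation formula \eqref{equation:Separation}, with $s$ as the initial vertex, gives the same equality for all coefficients.

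For the second claim, consider the pattern with principal coefficients at $t_0$. Its $c$-vectors are nonzero and sign-coherent by Propositions \ref{proposition:Signs} and \ref{proposition:Folding}. Hence exactly one term of each exchange binomial survives when the $y_i$ are set to zero. A mutation therefore replaces one $g$-vector by its negative plus an integer combination of the others. It follows that the vectors $g^{t_0}(x_{j;s})$ form a basis of $\bZ^n$.

On the cluster at $s$, the formula \eqref{equation:dg} is given by the linear map
\[ d\longmapsto\Big(-d_i+\sum_{j\notin I_s}[-b_{ij}]_+d_j\Big)_i . \]
This map is triangular with diagonal entries $-1$, so it is invertible over $\bZ$. Thus the denominator vectors form a basis as well.
\end{proof}

\end{document}
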